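\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{{\partial}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\im}{\mathop{\rm im}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\begin{flushleft}
\Large \bf Realizations of Real Low-Dimensional Lie Algebras:\\ a Short Proof of the Classification
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Using linear algebra and one elementary lemma on flows, we give a complete proof of the
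Popovych--Boyko--Nesterenko--Lutfullin classification of faithful realizations of real Lie algebras
of dimension at most four by vector fields in any finite number of variables.
Transitive and intransitive realizations are treated together. The proof needs no integration of
partial differential equations and no lists of subalgebras or automorphism groups.
It also yields three small corrections to the original list.
\end{abstract}

\section{Introduction}

The problem of writing a given Lie algebra by vector fields in all possible ways goes back to
S.~Lie~\cite{lie}. Its solution is the usual first step in finding the differential equations
with a prescribed symmetry algebra. For real algebras of dimension at most four it was solved by
R.O.~Popovych, V.M.~Boyko, M.O.~Nesterenko and M.W.~Lutfullin~\cite{pbnl}.
Their list has about two hundred rows. It was obtained by solving systems of PDEs
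for one algebra after another, and the calculation is printed in~\cite{pbnl} for one algebra only.

Here we prove the whole classification: completeness, inequivalence, and the equivalence criteria for
the series with arbitrary functions. We start from the classical fact that a realization is
determined by its isotropy algebras. Three things keep the proof short.
First, the algebras fall into five families, and each family is handled at once, without running through Jordan forms.
Second, faithfulness is used at the outset, which rules out most subalgebras.
Third, the remaining subalgebras are not sorted into conjugacy classes.
Instead we exhibit a few realizations, called models, whose isotropy algebras run through all subalgebras of a given
shape. Every other realization is then a restriction of a model.

Section~2 describes the five families, and Section~3 contains the general lemmas.
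In Section~4 we review earlier work, state the theorem and describe the technique.
Section~5 contains the resulting Tables~2--6, each followed by its proof.
In Section~6 these tables are matched with those of~\cite{pbnl}. Section~7 contains final remarks.

\section{On classification of Lie algebras}

As in~\cite{pbnl}, the list of abstract algebras is taken as known. By G.M.~Mubarakzyanov's classification~\cite{mub},
{\it every real Lie algebra of dimension at most four is isomorphic to an algebra from Table~1.}
This is the only classification result that we use. The names are those adopted in~\cite{pbnl}.

\begin{center}\small
{\bf Table 1.} The five families\\[2mm]
\begin{tabular}{|c|p{8cm}|p{5.8cm}|}
\hline
& Non-zero commutators & Algebras\\ \hline
I & none & $mA_1$, $m\le4$\\ \hline
II & $[v,e_0]=Dv$ for $v\in V$, where $A=V\oplus\spn{e_0}$,\newline $k=\dim V\le3$ and $D\ne0$ is an operator on $V$
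& $A_{2.1}$, $A_{2.1}\oplus A_1$, $A_{2.1}\oplus2A_1$;\newline $A_{3.j}$, $A_{3.j}\oplus A_1$ ($j\le5$); $A_{4.j}$ ($j\le6$)\\ \hline
III & $[e_2,e_3]=e_1$, $[e_1,e_4]=\tau e_1$, where $\tau=\alpha+\delta$,\newline
$[e_2,e_4]=\alpha e_2+\gamma e_3$, $[e_3,e_4]=\beta e_2+\delta e_3$
& $A_{4.7}$, $A_{4.8}^b$ ($|b|\le1$), $A_{4.9}^a$ ($a\ge0$)\\ \hline
IV & $[e_1,e_3]=e_1$, $[e_2,e_3]=e_2$,\newline $[e_1,e_4]=\sigma e_2$, $[e_2,e_4]=e_1$
& $2A_{2.1}$ ($\sigma=1$), $A_{4.10}$ ($\sigma=-1$)\\ \hline
V & $[e_1,e_2]=e_1$, $[e_2,e_3]=e_3$, $[e_1,e_3]=2e_2$\newline $[e_2,e_3]=e_1$, $[e_3,e_1]=e_2$, $[e_1,e_2]=e_3$
& $sl(2,\R)$, $sl(2,\R)\oplus A_1$\newline $so(3)$, $so(3)\oplus A_1$\\ \hline
\end{tabular}
\end{center}

In family~III the matrix $B=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ equals
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\0&b\end{smallmatrix}\right)$ and
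$\left(\begin{smallmatrix}a&1\\-1&a\end{smallmatrix}\right)$ respectively.
In family~IV with $\sigma=1$ the usual basis of $2A_{2.1}$ is $e_1+e_2$, $\frac12(e_3+e_4)$, $e_1-e_2$, $\frac12(e_3-e_4)$.
We identify the basis of $sl(2,\R)$ with the polynomials $1$, $z$, $z^2$. Then $[q_1,q_2]=q_1q_2'-q_2q_1'$, and the
discriminant is proportional to the Killing form.

\section{Isotropy algebras and realizations of Lie algebras}

As in~\cite{pbnl}, manifolds, maps and vector fields are analytic. Manifolds are connected.

\head{Definition.}
A {\it realization} of $A$ on $M$ is a homomorphism $R\colon A\to{\rm Vect}(M)$; it is {\it faithful} if it is injective.
Germs of realizations $R$ and $R'$ are {\it (weakly) equivalent} if $R'\circ\phi=f_*R$ for a local diffeomorphism~$f$
and an automorphism $\phi$ of~$A$, and {\it strongly equivalent} if one can take $\phi={\rm id}$.
The {\it isotropy algebra} at $p\in M$ is the subalgebra $\h_p=\{v\in A\mid R(v)_p=0\}$.
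Its codimension is the {\it rank} of $R$ at~$p$.

\medskip

Near a generic point the map $p\mapsto\h_p$ into a Grassmannian has constant rank. Its local image is a submanifold,
denoted by~$\Sigma$. Under an equivalence, $\phi$ takes $\h_p$ to $\h'_{f(p)}$ and $\Sigma$ to~$\Sigma'$.
By analyticity, $R$ is faithful iff the members of $\Sigma$ have no common non-zero vector.
Put $(\ad u)v=[v,u]$. The flow $\Psi_u^t$ of $R(u)$ satisfies
\begin{equation}\label{flow}
(\Psi_u^t)_*R(v)=R(\exp(t\ad u)v),\qquad \h_{\Psi_u^t(p)}=\exp(t\ad u)\h_p .
\end{equation}
A {\it transversal} is a submanifold whose tangent spaces are complementary to the spaces $R(A)_p$.

\head{Lemma 1.}
{\it Let $R$ and $R'$ have constant rank $r$, and let $f$ be a diffeomorphism of a transversal $T$ of $R$ onto a transversal of $R'$
such that $\h'_{f(z)}=\h_z$. Then near any point of $T$ the map $f$ extends to a strong equivalence.}

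\head{Proof.}
Let $u_1,\dots,u_r$ span a complement of the isotropy algebra at the given point. The map
$(t,z)\mapsto\Psi_{u_1}^{t_1}\circ\dots\circ\Psi_{u_r}^{t_r}(z)$, $z\in T$, defines local coordinates.
Put $g_0={\rm id}$ and $g_i=g_{i-1}\exp(t_i\ad u_i)$. By~\eqref{flow}, at the point $(t,z)$ we have
$\p_{t_i}=R(g_{i-1}u_i)$, and the isotropy algebra is $g_r\h_z$. Hence
\[
R(v)=\sum_i a_i\p_{t_i},\quad\mbox{where the $a_i(t,z)$ are determined by}\quad v-\sum_i a_i\,g_{i-1}u_i\in g_r\h_z .
\]
The same construction for $R'$, started from $f(z)$, gives the same coefficients.\done

\head{Definition.}
A {\it model} is a realization $\hat R$ in variables $(x,c)$, $x\in\R^r$, with isotropy algebras $\hat\h(x,c)$, such that

(i) at each point its fields span exactly $\spn{\p_{x_1},\dots,\p_{x_r}}$;

(ii) when $\h$ runs through its isotropy algebras, the equation $\hat\h(x,c)=\h$ determines $c$ uniquely and
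has, locally, a solution $(x(\h),c(\h))$ analytic in~$\h$.

\noindent
The variables $c$, which may be absent, are the {\it parameters} of the model. Restricting them to a submanifold $Y$ gives a
realization~$\hat R_Y$. Variables that do not occur in a realization at all are called {\it idle}.

\head{Lemma 2.}
{\it Suppose that the isotropy algebras of $R$ are among those of a model $\hat R$.
Then near a generic point $p$ the values $c(\h_q)$ form a submanifold $Y$, and the germ of $R$ at $p$ is strongly equivalent to the germ
of $\hat R_Y$ at $(x(\h_p),c(\h_p))$, with idle variables added.}

\head{Proof.}
Let $q\mapsto c(\h_q)$ have constant rank near $p$, and let $T$ be a transversal through~$p$.
Substituting $c=c(\h_z)$, $z\in T$, into $\hat R$ gives a realization in the variables $(x,z)$.
The graph $x=x(\h_z)$ is a transversal of it with the isotropy algebras $\h_z$.
By Lemma~1 this realization is strongly equivalent to~$R$. In the variables $(x,z)$ the map $q\mapsto c(\h_q)$ becomes $c(\h_z)$.
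By the rank theorem there are coordinates $z=(z',z'')$ in which it is an embedding depending on $z'$ alone.
The variables $z''$ are idle.\done

\head{Corollary.}
{\it Let $R$ and $R'$ have the same number of variables, and let the isotropy algebras of $R'$ be among those of a model.
The germs of $R$ and $R'$ at generic points $p$ and $p'$ are equivalent iff an automorphism of $A$ maps the germ
$(\Sigma,\h_p)$ onto the germ $(\Sigma',\h'_{p'})$.}

\medskip

Indeed, after this automorphism Lemma~2 reduces both realizations to the same germ.

\head{Example.}
The fields $\p_{x_1}$, $x_1\p_{x_1}+c\,\p_{x_2}$, $\p_{x_2}$ form a model of $A_{2.1}\oplus A_1$ with
$\hat\h=\spn{e_2-x_1e_1-ce_3}$. These are all the lines outside $\spn{e_1,e_3}$.
Hence any realization with such isotropy algebras is given by the same formulas, where $c$ is either a constant or a variable.

\section{Realizations of low-dimensional real Lie algebras}

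Lemma~1 is a form of Lie's theorem on similar transformation groups~\cite{lie}.
For the transitive case see also V.~Guillemin and S.~Sternberg~\cite{gs}.
The formula in its proof is the one used by A.A.~Magazev, V.V.~Mikheyev and I.V.~Shirokov~\cite{mms} to compute transitive realizations.
The work closest to ours is that of D.~Gromada and S.~Po\v sta~\cite{gp}. They showed that realizations of constant rank correspond to smooth
families of conjugacy classes of subalgebras, and derived a classification algorithm from this. Lemma~2 is a variant of their theorem
that avoids the space of conjugacy classes. We also follow them in understanding completeness as a statement about a dense open set of points.

Starting from the subalgebra lists of J.~Patera and P.~Winternitz~\cite{pw}, Po\v sta~\cite{posta} recomputed
the transitive realizations in dimensions up to four, algebra by algebra, and compared them with~\cite{pbnl}.
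The unsolvable algebras were treated by the direct method in~\cite{np}.
The facts on subalgebras and automorphisms of family~II that we need are well known~\cite{avetisyan,freibert}, and we include their short proofs.
Two things are borrowed from~\cite{pbnl} itself: most of the explicit fields in Tables~4--6, and the idea of separating realizations by means of
ideals preserved by all automorphisms (megaideals). No result of these papers is assumed below.

\head{Remarks for Tables 2--6.}
\begin{itemize}\itemsep=0pt
\item We write $\p_i=\p/\p x_i$ and $a\cdot\p=\sum_i a_i\p_i$. The last column gives the isotropy algebra at a generic point.
\item The letters $c$, $y$ and $\xi$ denote parameters, except in row~3 of Table~3.
An {\it entry} is a row together with a choice of the data allowed by the remarks after the table.
These data include the submanifold $Y$ of parameter values. Thus a single scalar parameter is either a constant or a variable.
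\end{itemize}

\head{Theorem.}
{\it Let $A$ be a real Lie algebra of dimension at most four.

{\rm1)} Each entry of Tables~2--6 for $A$ is a faithful realization of $A$.

{\rm2)} Any faithful realization of $A$, in any finite number of variables, is equivalent at each point of a dense open set
to a germ of an entry, with idle variables added.

{\rm3)} Different entries, with any idle variables added, have no equivalent germs, with one exception.
Two entries that differ only in $Y$ have equivalent germs iff open pieces of their submanifolds $Y$ are related by a transformation
given in the remarks (by the identity, if none is given).}

\medskip

The technique of the proof is the same for all five families.
\begin{itemize}\itemsep=0pt
\item Part 1) and the last columns are checked by substitution.
\item The set of points in part 2) is open, so it is enough to find one such point in an arbitrary open set.
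We may therefore shrink $M$ at will, which preserves faithfulness, and compose $R$ with an automorphism.
In particular, we assume tacitly that all maps which occur have constant rank, and that each analytic equation considered holds
either everywhere or nowhere. We write $\h$ for $\h_p$ and show that it has one of the tabulated forms.
Comparing coefficients gives $x(\h)$ and $c(\h)$, so that the row is a model and Lemma~2 applies.
\item For part 3) we compare the manifolds $\Sigma$ up to automorphisms and use the Corollary.
\end{itemize}

\section{Proof: realizations of the five families}

\subsection{Abelian algebras}

\begin{center}\small
{\bf Table 2.} Realizations of family I\\[2mm]
\begin{tabular}{|l|l|}
\hline
Realization & $\h$\\ \hline
$R(v)=\Phi v\cdot\p$, where $\Phi=(I\ \ \xi)$ and $\xi$ is an $r\times(m-r)$ matrix, $1\le r\le m$ & $\ker\Phi$\\ \hline
\end{tabular}
\end{center}

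\head{Remarks for Table 2.}
The matrix $\xi$ runs through any submanifold $Y$ on which $\xi a$ is non-constant for every non-zero $a\in\R^{m-r}$.
The equivalence transformations are
\begin{equation}\label{grass}
\tilde\xi=(P_{11}+\xi P_{21})^{-1}(P_{12}+\xi P_{22}),\qquad
P=\begin{pmatrix}P_{11}&P_{12}\\P_{21}&P_{22}\end{pmatrix}\in GL(m,\R).
\end{equation}

\head{Proof.}
After a permutation of the basis, any subspace of codimension $r$ is $\ker(I\ \ \xi)$.
The condition on $Y$ says that these kernels have no common non-zero vector.
The automorphism $P^{-1}$ takes $\ker\Phi$ to $\ker(\Phi P)$, which gives~\eqref{grass}.\done

\subsection{Algebras with an abelian ideal of codimension one}

Let $\mu(z)$ be the minimal polynomial of $D$. If $D$ is scalar, we rescale $e_0$ so that $D=I$.
If $k=3$ and $\deg\mu=2$, then $D$ has a two-dimensional eigenspace $E=\spn{v_1,v_2}$, and we use a basis with
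\[
Dv_1=\lambda v_1,\quad Dv_2=\lambda v_2,\quad Dv_3=\nu v_3+\kappa v_1,\qquad
\kappa=0\ \mbox{ if }\ \nu\ne\lambda,\quad \kappa=1\ \mbox{ if }\ \nu=\lambda .
\]

\begin{center}\small
{\bf Table 3.} Realizations of family II\\[2mm]
\begin{tabular}{|c|l|l|l|l|}
\hline
$N$ & Condition & $R(v)$, $v\in V$ & $R(e_0)$ & $\h$\\ \hline
1 & & $\Phi v\cdot\p$ & $Lx\cdot\p+\p_t$ & $\ker\Phi$\\
2 & & $\Phi v\cdot\p$ & $(Lx+c)\cdot\p$ & $\ker\Phi+\spn{e_0-v}$, where $\Phi v=Lx+c$\\
3 & $D^2\ne0$, $D\ne I$ & $\Phi v\cdot\p$ & $Lx\cdot\p+\eta$ & $\ker\Phi$\\
4 & $D^2\ne0$, $k=3$ & $\pi\exp(tD)v\cdot\p$ & $-\p_t$ & $\exp(-tD)W_0$\\ \hline
\end{tabular}
\end{center}

\head{Remarks for Table 3.}
\begin{description}\itemsep=0pt
\item[Rows 1 and 2] come in three variants:

(a) $\Phi=I$ and $L=D$;

(b) for $D=I$: $\Phi=(I\ \ \xi)$ and $L=I$, with $\xi\in Y$ and its equivalence as in Table~2 for $m=k$, $r<k$;

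(c) for $k=3$, $\deg\mu=2$: $\Phi=\left(\begin{smallmatrix}1&y&0\\0&0&1\end{smallmatrix}\right)$ and
$L=\left(\begin{smallmatrix}\lambda&\kappa\\0&\nu\end{smallmatrix}\right)$, where $y$ is a variable.

\item[Row 2.] The vector $c$ lies in a fixed complement $C$ of $\im L$, so $c=0$ if $D$ is invertible. Let $D$ be singular.
In~2a, either $c=0$, or $c$ runs through $C$, or $\dim C=2$ and $c$ runs through a curve.
In~2c we take $C=\spn{\Phi v_1}$ if $\nu\ne0$ and $C=\spn{\Phi v_3}$ if $\nu=0$, and regard $c$ as a scalar.
Then either $c$ is a variable or $(y,c)$ runs through a curve $c=\varphi(y)$.
Curves occur for three algebras, with the following equivalence transformations:
\begin{center}\small
\begin{tabular}{l|c|l|l}
Algebra & $(\lambda,\nu)$ & Row 2a, $c=\sum c_iv_i$ & Row 2c\\ \hline
$A_{2.1}\oplus2A_1$ & $(0,1)$ & affine maps of $(c_1,c_2)$ & maps \eqref{proj}\\
$A_{3.3}\oplus A_1$ & $(1,0)$ & no curves & M\"obius maps of $y$, affine maps of $c$\\
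$A_{3.1}\oplus A_1$ & $(0,0)$ & maps \eqref{proj} of $(c_3,c_2)$ & affine maps of $y$, M\"obius maps of $c$
\end{tabular}
\end{center}
\begin{equation}\label{proj}
(y,c)\mapsto\left(\frac{a_1y+a_2}{a_3y+a_4},\ \frac{c+a_5y+a_6}{a_3y+a_4}\right),\qquad a_1a_4\ne a_2a_3 .
\end{equation}

\item[Row 3.] There is one entry for each $r$ with $1\le r<k$. Split $D$ into blocks $D_{ij}$ of sizes $r$ and $k-r$.
Then $\Phi=(I\ \ \xi)$, all elements of $\xi$ are variables, $L=D_{11}+\xi D_{21}$, and $\eta$ is the vector field
$\dot\xi=L\xi-D_{12}-\xi D_{22}$.

\item[Row 4.] Here $\pi$ is the projection of $V$ onto $V/W_0$, and $x\in V/W_0$. There are two variants.

(a) There is one entry for each real monic divisor $\chi$ of $\mu$ with $\deg\chi\ge2$. In it $W_0=\spn w$, where $w$ is a fixed vector with
minimal polynomial~$\chi$. For $A_{3.4}^{-1}\oplus A_1$, where $\mu=z(z^2-1)$, the divisor $z(z+1)$ is omitted.

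(b) There is one entry if $\deg\mu=3$. In it $W_0=\ker\ell$, where $\ell$ is a fixed covector such that $\ell$, $\ell D$, $\ell D^2$ are independent.
\end{description}

\head{Proof.}
The commutation relations in rows 1--3 follow from $L\Phi=\Phi D$ (rows 1, 2) and $L\Phi-\eta(\Phi)=\Phi D$ (row~3); in row~4 they are clear.
Every entry is injective on $V$. Its kernel then commutes with $V$, and so vanishes because $D\ne0$.

\smallskip
{\it Completeness.} Put $W=\h\cap V$. By faithfulness, the spaces $W$ have no common non-zero vector.
If $\h\ne W$, then $\h=W+\spn{e_0-v}$ with $v\in V$, and $DW=[W,e_0-v]\subset W$.

\smallskip
{\it Case $DW\subset W$.} The eigenvalue on a moving eigenline is constant by continuity.
If $W$ is a line, it therefore moves inside an eigenspace of dimension at least two.
So either $D=I$, or we are in variant~(c) and $W=\spn{v_2-yv_1}$ with non-constant~$y$.
If $W$ is a plane, then $k=3$ and the annihilators of the planes $W$ are eigenlines of $D^*$ that span $V^*$, so $D=I$.
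Together with $W=0$, this shows that $W=\ker\Phi$ with $\Phi$ from (a), (b) or~(c).
Every vector has the form $Lx+c$ with a unique $c\in C$, so $\h$ is as in row~1 or~2.
Lemma~2 gives the submanifolds $Y$ listed in the remarks, once a constant $c$ in~2a is removed by the automorphism $e_0\mapsto e_0+c$.

\smallskip
{\it Case $DW\not\subset W$.} Here $\h=W$. If $D^2=0$, then $D$ has rank one. Take $v\in W\setminus\ker D$ at some point.
The map $v\mapsto e_0$, $e_0\mapsto-v$, identical on $\ker D$, is an automorphism. It moves $\h$ out of $V$, which returns us to the previous case.

Let $D^2\ne0$. By~\eqref{flow}, $\Sigma$ contains with each $W$ an arc of the non-constant curve $\exp(tD)W$.
The Grassmannian of $V$ that contains $\Sigma$ has dimension $k-1\le2$. Hence either $\Sigma$ is open in it, or $k=3$ and $\Sigma$ is one such arc.

If $\Sigma$ is open, we may assume $W=\ker(I\ \ \xi)$. Here $\eta\ne0$, since otherwise $L\Phi=\Phi D$ and $DW\subset W$.
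In coordinates that straighten $\eta$, row~3 is a model. Lemma~2 applies with open $Y$ and gives row~3.

If $\Sigma$ is an arc, Lemma~2 gives row~4 with some non-invariant $W_0$.
Invertible operators commuting with $D$ extend to automorphisms of $A$, and we use them to normalize~$W_0$.
Let $W_0=\spn w$. If $\deg\mu=3$, then $V\cong\R[z]/(\mu)$, and two elements of this ring with the same annihilator differ by an invertible factor.
If $\deg\mu=2$, then $w$, $Dw$ and any vector of $E$ outside $\spn{w,Dw}$ form a basis in which the matrix of $D$ does not depend on~$w$.
In both cases only the minimal polynomial $\chi$ of $w$ matters.
Let $W_0=\ker\ell$. Faithfulness means that the covectors $\ell\exp(tD)$ span $V^*$, i.e.\ that $\ell$ is cyclic.
Such covectors exist iff $\deg\mu=3$, and any two differ by an invertible polynomial in~$D$.

\smallskip
{\it Inequivalence.} A second abelian ideal $V'$ of codimension one would give $DV\subset V\cap V'\subset\ker D$.
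So for $D^2\ne0$ the automorphisms preserve $V$, and they are the maps
\[
v\mapsto Pv,\quad e_0\mapsto se_0+u,\qquad P\in GL(V),\quad u\in V,\quad PD=sDP .
\]
For $D^2=0$ all entries have $W=\h\cap\ker D$, and $\ker D$ is the center.
In either case equivalences between entries respect~$W$. The numbers $\dim\h$, $\dim W$, $\dim\Sigma$ and the property of $W$ being an ideal
determine the row, its variant, $r$ and $\dim Y$. It remains to compare the divisors $\chi$ and the submanifolds~$Y$.

The minimal polynomial of $Pw$ is proportional to $\chi(sz)$. Since $D$ and $sD$ are similar, either $s=1$, or $D$ is nilpotent,
or $s=-1$ and $\mu=z(z^2-\rho)$ with $\rho\ne0$. Hence $\chi$ is preserved, except that $z(z\pm\sqrt\rho\,)$ are interchanged when $\rho>0$.
This is the algebra $A_{3.4}^{-1}\oplus A_1$.

In variant (b) the operator $P$ is arbitrary, which gives~\eqref{grass}. The three algebras with curves remain.
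\begin{itemize}\itemsep=0pt
\item $A_{2.1}\oplus2A_1$. On the plane $e_0+E$ in $A/\spn{v_3}$ the automorphisms induce exactly the affine maps.
The image of $\h$ meets this plane in the point $e_0-c$ (row~2a) or in the line $\{e_0-b_1v_1-b_2v_2\mid b_1+yb_2=c\}$ (row~2c).
Affine maps act on such lines by~\eqref{proj}.
\item $A_{3.3}\oplus A_1$. The parameters describe the lines $W=\spn{v_2-yv_1}$ in $E$ and $(\h+E)/E=\spn{e_0-cv_3}$ in $A/E$.
The automorphisms act arbitrarily on $E$, rescale $v_3$, and shift $e_0$ by elements of~$V$.
\item $A_{3.1}\oplus A_1$. The automorphisms are the invertible maps that preserve $E$ and multiply $v_1$ by the determinant of the induced map of $A/E$.
In row~2c the parameters have the same meaning as in the previous item. In row~2a they describe the line $\spn{e_0-c_3v_3-c_2v_2}$ in $A/\spn{v_1}$.
On this quotient the automorphisms induce all invertible maps preserving $\spn{v_2}$, which gives~\eqref{proj}.\hfill$\square$
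\end{itemize}

\subsection{Extensions of the Heisenberg algebra}

Put $\n=\spn{e_1,e_2,e_3}$, $g=\gamma x_3^2+(\alpha-\delta)x_3-\beta$ and
\[
Z=\bigl(\tau x_1+\tfrac12\gamma x_2^2\bigr)\p_1+\alpha x_2\p_2,\qquad
X=Z+\tfrac12\beta x_3^2\p_1+\beta x_3\p_2+(\gamma x_2+\delta x_3)\p_3 .
\]

\begin{center}\small
{\bf Table 4.} Realizations of family III\\[2mm]
\begin{tabular}{|c|l|l|}
\hline
$N$ & Realization & $\h$\\ \hline
1 & $\p_1$, $\p_2$, $x_2\p_1+\p_3$, $X+\p_4$ & $0$\\
2 & $\p_1$, $\p_2$, $x_2\p_1+\p_3$, $X+c\,\p_*$ & $\spn{e_4-w}$, $w\in\n$ (see the proof)\\
3 & $\p_1$, $\p_2$, $x_2\p_1+x_3\p_2$, $Z+\gamma x_2x_3\p_2+g\p_3$ & $\spn{e_3-x_3e_2-x_2e_1}$\\
4 & $\p_1$, $\p_2$, $x_2\p_1+y\p_2$, $Z+\p_3$ & $\spn{e_3-ye_2-x_2e_1}$\\
5 & $\p_1$, $\p_2$, $x_2\p_1+y\p_2$, $Z+c\,\p_1$ &
$\spn{e_3-ye_2-x_2e_1,\ e_4-\alpha x_2e_2-(\tau x_1+\frac12\gamma x_2^2+c)e_1}$\\ \hline
\end{tabular}
\end{center}

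\head{Remarks for Table 4.}
\begin{description}\itemsep=0pt
\item[Row 2.] The value $c=0$ is always allowed. If $\tau=0$, then $\p_*=\p_1$ and $c$ may also be a variable.
For $A_{4.8}^0$ we have $\p_*=\p_3$, and $c$ may also be $1$ or a variable.
\item[Row 3] is present iff $B\ne I$.
\item[Rows 4 and 5] are taken once for each real eigenvalue of $B$; for $A_{4.8}^{-1}$ only the eigenvalue $-1$ is taken.
They are written in a fixed basis, obtained by a unimodular change of $e_2$, $e_3$, in which $\beta=0$ and $\delta$ is this eigenvalue.
We have $y=c=0$, except that $y$ may also be a variable if $B=I$, and $c$ may also be a variable if $\tau=0$.
\end{description}

\head{Proof.}
{\it Completeness.} Put $W=\h\cap\n$. By faithfulness $e_1\notin\h$.
Two elements of $\n$ that are independent modulo $e_1$ have a non-zero multiple of $e_1$ as their bracket, so $\dim W\le1$.

Let $W=0$. Then $\h=0$ (row~1) or $\h=\spn{e_4-w}$ with $w=\sum w_ie_i\in\n$.
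In row~2 the numbers $w_1+x_2w_3$, $w_2$, $w_3$ are the three components of $X+c\,\p_*$.
This triangular system is uniquely solvable for any $w$: for $(x_1,x_2,x_3)$ if $\tau\det B\ne0$ (with $c=0$),
for $(c,x_2,x_3)$ if $\tau=0$, and for $(x_1,x_2,c)$ in the remaining case $A_{4.8}^0$. So we obtain row~2.
If $\tau=0$, a constant $c$ is removed by the automorphism $e_4\mapsto e_4+ce_1$.
For $A_{4.8}^0$ we have $c=w_3$, and the automorphism $\diag(s,1,s,1)$ multiplies $c$ by~$s$.

Let $W=\spn{u-x_2e_1}$ with $0\ne u\in\spn{e_2,e_3}$. Suppose that $u$ is not an eigenvector of~$B$.
Then $\h=W$, since $W$ is an ideal of $\h$, and the line $\spn u$ is not constant, by~\eqref{flow}.
So we may take $u=e_3-x_3e_2$. Our assumption means $g\ne0$, and we obtain row~3.

Suppose that $u$ is an eigenvector. For $A_{4.8}^{-1}$ the automorphism
$(e_1,e_2,e_3,e_4)\mapsto(e_1,e_3,-e_2,-e_4)$ interchanges the two eigenlines.
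For $B=I$ every unimodular change of $e_2$, $e_3$ is an automorphism, and for $B\ne I$ the line $\spn u$ is constant.
So in the basis from the remarks $u=e_3-ye_2$, where $y=0$ unless $B=I$ and $y$ is non-constant.
If $\h=W$, we have row~4. Otherwise $\h$ also contains an element $e_4-a_2e_2-a_1e_1$, and
\[
[u-x_2e_1,\ e_4-a_2e_2-a_1e_1]=\delta u+(a_2-\tau x_2)e_1
\]
lies in $W$ iff $a_2=\alpha x_2$. This is row~5, where $a_1$ determines $x_1$ if $\tau\ne0$ and $c$ if $\tau=0$.
A constant $c$ is removed as before.

\smallskip
{\it Inequivalence.} An automorphism preserves the nilradical $\n$ and its center $\spn{e_1}$. On the quotient it induces an operator $P$
with $PB=sBP$, $s\ne0$. So the rows are separated by $\dim\h$, $\dim W$ and the property of $u$ being an eigenvector.
Within a row, $\dim\Sigma$ shows whether a parameter is a variable. If $\tau\ne0$, then $s=1$ and the eigenvalue $\delta$ is preserved.
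Finally, in row~2 for $A_{4.8}^0$ the generator of $\h$ acts on $[A,A]=\spn{e_1,e_2}$ as a scalar iff $c=0$.\done

\subsection{The algebras $\boldsymbol{2A_{2.1}}$ and $\boldsymbol{A_{4.10}}$}

Now $\n=[A,A]=\spn{e_1,e_2}$. On $\n$ the operator $\ad e_3$ is the identity, and $J=\ad e_4$ satisfies $J^2=\sigma$.
Put $x=x_1e_1+x_2e_2$ and
\[
X=x_1\p_1+x_2\p_2,\qquad Z=x_2\p_1+\sigma x_1\p_2,\qquad G=\sigma x_1x_2\p_1+(\sigma x_2^2-1)\p_2 .
\]

\begin{center}\small
{\bf Table 5.} Realizations of family IV\\[2mm]
\begin{tabular}{|c|l|l|}
\hline
$N$ & Realization & $\h$\\ \hline
1 & $\p_1$, $\p_2$, $X+\p_3$, $Z+\p_4$ & $0$\\
2 & $\p_1$, $\p_2$, $X+\p_3$, $Z+c\,\p_3$ & $\spn{e_4-ce_3-(J-c)x}$\\
3 & $\p_1$, $\p_2$, $X$, $Z+\p_3$ & $\spn{e_3-x}$\\
4 & $\p_1$, $\p_2$, $X+x_3\p_3$, $Z+x_3\p_1+x_3\p_3$ & $\spn{e_4-e_3-(J-1)x-x_3e_1}$\\
5 & $\p_1$, $\p_2$, $X$, $Z$ & $\spn{e_3-x,\ e_4-Jx}$\\
6 & $\p_1$, $x_2\p_1$, $x_1\p_1+\p_3$, $G$ & $\spn{e_2-x_2e_1}$\\
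7 & $\p_1$, $x_2\p_1$, $x_1\p_1$, $G$ & $\spn{e_2-x_2e_1,\ e_3-x_1e_1}$\\ \hline
\end{tabular}
\end{center}

\head{Remarks for Table 5.}
In row~2, $c$ is a non-negative constant or a variable. Row~4 is present iff $\sigma=1$.

\head{Proof.}
{\it Completeness.} By faithfulness $W=\h\cap\n$ is zero or a non-constant line.
In the second case we may assume $W=\spn{e_2-x_2e_1}$ with $\sigma x_2^2\ne1$, i.e.\ $JW\not\subset W$.
Then $\h\subset\n+\spn{e_3}$, which gives rows 6 and~7.

Let $W=0$. If $\dim\h=2$, then $\h=\spn{e_3-x,e_4-w}$ with $x,w\in\n$. The bracket $w-Jx$ of these generators lies in $W$, so we have row~5.
Otherwise we have row~1, row~3, or $\h=\spn{e_4-ce_3-w}$.
If $c$ is non-constant, we may assume $c^2\ne\sigma$. Then $J-c$ is invertible and we obtain row~2.
A constant $c$ is made non-negative by the automorphism $\diag(1,-1,1,-1)$.
If $w\in\im(J-c)$, we use row~2 with this fixed $c$ as the model. If not, then $\sigma=c=1$, and we obtain row~4 with $x_3\ne0$.

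\smallskip
{\it Inequivalence.} Only rows 2--4 are not separated by $\dim\h$ and $\dim W$.
Let $K$ be the operator by which a generator of $\h$ acts on $\n$. It is scalar in row~3. In rows 2 and~4 it is not, and
$(\tr K)^2/((\tr K)^2-4\det K)=\sigma c^2$, where $c=1$ for row~4.
Finally, for $\sigma=c=1$ we have $\dim\Sigma=1$ in row~2 and $\dim\Sigma=2$ in row~4.\done

\subsection{Unsolvable algebras}

Let $A=S$ or $A=S\oplus\spn{e_4}$, where $S$ is $sl(2,\R)$ or $so(3)$. Put
\begin{gather*}
K=x_1^2\p_1+2x_1x_2\p_2,\qquad \omega=\cos x_2\,(\sin x_1\,e_1+\cos x_1\,e_2)+\sin x_2\,e_3,\\
U_1=-\sin x_1\tan x_2\,\p_1-\cos x_1\,\p_2,\qquad U_2=-\cos x_1\tan x_2\,\p_1+\sin x_1\,\p_2,\\
q=x_2+2x_3(z-x_1)+x_2^{-1}(x_3^2+c)(z-x_1)^2 .
\end{gather*}

\begin{center}\small
{\bf Table 6.} Realizations of family V\\[2mm]
\begin{tabular}{|l|c|l|l|}
\hline
Algebra & $N$ & Realization & $\h$\\ \hline
$sl(2,\R)$ & 1 & $\p_1$, $x_1\p_1+x_2\p_2$, $K+x_2\p_3$ & $0$\\
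& 2 & $\p_1$, $x_1\p_1+x_2\p_2$, $K+\kappa x_2^2\p_1$ & $\spn{(z-x_1)^2-\kappa x_2^2}$\\
& 3 & $\p_1$, $x_1\p_1$, $x_1^2\p_1$ & $\spn{z-x_1,\ (z-x_1)^2}$\\ \hline
$so(3)$ & 4 & $U_1+\sin x_1\sec x_2\,\p_3$, $U_2+\cos x_1\sec x_2\,\p_3$, $\p_1$ & $0$\\
& 5 & $U_1$, $U_2$, $\p_1$ & $\spn\omega$\\ \hline
$S\oplus A_1$ & 6 & any entry for $S$, and $\p_t$ & that of the entry\\ \hline
$sl(2,\R)\oplus A_1$ & 7 & row 1, and $x_2\p_1+2x_2x_3\p_2+(x_3^2+c)\p_3$ & $\spn{e_4-q}$\\
& 8 & row 2 with $\kappa=0$, and $c\,x_2\p_2$ & $\spn{(z-x_1)^2,\ e_4-c(z-x_1)}$\\ \hline
$so(3)\oplus A_1$ & 9 & row 4, and $c\,\p_3$ & $\spn{e_4-c\,\omega}$\\ \hline
\end{tabular}
\end{center}

\head{Remarks for Table 6.}
In row~2, $\kappa\in\{-1,0,1\}$. In row~7, $c\in\{-1,0,1\}$ or $c$ is a variable. In rows 8 and~9, $c=1$ or $c$ is a variable.

\head{Proof.}
{\it Completeness.} By faithfulness $e_4\notin\h$, so $\h$ projects isomorphically onto a subalgebra $\bar\h$ of~$S$.
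Since $\h\supset[\bar\h,\bar\h]$, faithfulness also gives $\bar\h\ne S$.

We first show that $\bar\h$ is as in rows 1--5. The algebra $so(3)$ has no two-dimensional subalgebras, because its bracket is the vector product.
After a rotation, any line in it is $\spn\omega$ with $\cos x_2\ne0$.
The automorphisms of $sl(2,\R)$ act irreducibly. So we may assume that a line $\bar\h$ does not lie in $\spn{1,z}$, and that a plane $\bar\h$ does not contain~$1$.
For a line, completing the square gives row~2. For a plane $\spn{z-x_1,z^2-a}$, the bracket $z^2-2x_1z+a$ of the generators
lies in the plane iff $a=x_1^2$, which gives row~3.

If $\h\subset S$, we thus have rows 1--6. Let $\h\not\subset S$.
If $\dim\h=2$, then $\h$ contains $[\bar\h,\bar\h]=\spn{(z-x_1)^2}$ and is as in row~8 with $c\ne0$.
If $\dim\h=1$, then $\h=\spn{e_4-w}$ with $0\ne w\in S$. For $so(3)$ this is row~9 with $c=|w|$.
For $sl(2,\R)$ fix $x_1$ with $w(x_1)\ne0$. The equation $w=q$ then determines $x_2$, $x_3$ and $c$, and $-4c$ is the discriminant of~$w$. This is row~7.
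Rescaling $e_4$ multiplies $c$ by an arbitrary positive number in rows 7 and~9, and by an arbitrary non-zero number in row~8.
This normalizes the constants.

\smallskip
{\it Inequivalence.} Automorphisms preserve $S=[A,A]$, its Killing form and the center of~$A$.
The entries are separated by $\dim\h$, $\dim(\h\cap S)$, $\dim\Sigma$ and, if $\bar\h$ is a line, by the sign of the Killing form on it.\done

The theorem is proved.

\section{Comparison of our results and those of \cite{pbnl}}

We refer to the arXiv version of~\cite{pbnl} and write $R(A,N)$ for the $N$-th realization of $A$ listed there.
Its isotropy algebra is read off from the linear relations between its fields.
Table~7 gives the corresponding rows of our tables for $N=1,2,\dots$ in turn.
In each case the numbers of variables agree, and up to automorphisms the same germs of $\Sigma$ occur at generic points.
So the matched realizations are equivalent by the Corollary.

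A superscript gives $\dim Y$ where it is positive and there is a choice. In 1b and 2b, $r$ and $Y$ are those of the restriction to~$V$.
Braces collect entries that share one number~$N$.
In family~II, $3_r$ is row~3, the symbol 4a stands for $\chi=\mu$, and $[\lambda_1,\lambda_2]$ stands for row~4a with $\chi=(z-\lambda_1)(z-\lambda_2)\ne\mu$.

\begin{center}\small\renewcommand{\arraystretch}{1.1}
{\bf Table 7.} Correspondence with the numeration of \cite{pbnl}\\[2mm]
\begin{tabular}{|l|l|}
\hline
Algebra & Rows of Tables 3--6\\ \hline
$A_{2.1}$ & 1a, 2a\\
$A_{2.1}\oplus A_1$ & 1a, 2a$^1$, 2a, $3_1$\\
$A_{3.1}$ & 1a, 2a$^1$, 2a\\
$A_{3.2}$, $A_{3.4}^a$, $A_{3.5}^b$ & 1a, 2a, $3_1$\\
$A_{3.3}$ & 1a, 2a, 1b, 2b\\
$A_{2.1}\oplus2A_1$ & 1a, 2a$^2$, 2a$^1$, 2a, $3_2$, 4a, 1c, 2c$^2$, 2c$^1$, $3_1$\\
$A_{3.1}\oplus A_1$ & 1a, 2a$^2$, 2a$^1$ ($c_3\ne{\rm const}$), 2a$^1$ ($c_3={\rm const}$), 2a, 1c, 2c$^2$, 2c$^1$\\
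$A_{3.2}\oplus A_1$ & 1a, 2a$^1$, 2a, $3_2$, 4a, $[0,1]$, $[1,1]$, $3_1$, 4b\\
$A_{3.3}\oplus A_1$ & 1a, 2a$^1$, 2a, $3_2$, 4a, 1c, 2c$^2$, 2c$^1$ (the function used in \cite{pbnl} is $1/c$), $3_1$\\
$A_{3.4}^a\oplus A_1$ & 1a, 2a$^1$, 2a, $3_2$, 4a, $[0,1]$, $[1,a]$, $3_1$, 4b; for $a\ne-1$ also $[0,a]$\\
$A_{3.5}^b\oplus A_1$ & 1a, 2a$^1$, 2a, $3_2$, 4a, $[b+i,b-i]$, $3_1$, 4b\\
$A_{4.1}$ & 1a, 2a$^1$, 2a, $3_2$, 4a, $[0,0]$, $3_1$, 4b\\
$A_{4.2}^b$, $b\ne1$ & 1a, 2a, $3_2$, $[1,1]$, $[1,b]$, $3_1$, 4a, 4b\\
$A_{4.2}^1$ & 1a, 2a, $3_2$, 4a, 2c, $3_1$, 1c\\
$A_{4.3}$ & 1a, 2a$^1$, 2a, $3_2$, \{4a, $[0,0]$\}, $[0,1]$, $3_1$, 4b\\
$A_{4.4}$ & 1a, 2a, $3_2$, 4a, $[1,1]$, $3_1$, 4b\\
$A_{4.5}^{1,1,1}$ & 1a, 2a, 2b, 2b, 1b, 1b, 2b, 1b, 1b, 2b\\
$A_{4.5}^{1,1,c}$, $c\ne1$ & 1a, 2a, $3_2$, $3_1$, 1c, 2c, 4a\\
$A_{4.5}^{a,b,1}$, $a<b<1$ & 1a, 2a, $3_2$, $3_1$, \{4a, $[a,1]$, $[b,1]$\}, $[a,b]$, 4b\\
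$A_{4.6}^{a,b}$ & 1a, 2a, $3_2$, \{4a, $[b+i,b-i]$\}, $3_1$, 4b\\ \hline
$A_{4.7}$ & 1, 2, 3, 4, 5\\
$A_{4.8}^b$, $|b|<1$ & 1, 2, 3, 4 and 5 ($\delta=b$), 4 and 5 ($\delta=1$); for $b=0$ also $2^1$, 2 ($c=1$)\\
$A_{4.8}^1$ & 1, 2, $5^1$, 4, 5, $4^1$\\
$A_{4.8}^{-1}$ & 1, 2, 3, 4, 5, $2^1$, $5^1$\\
$A_{4.9}^a$ & 1, 2, 3; for $a=0$ also $2^1$\\ \hline
$2A_{2.1}$ & 1, $2^1$, \{2 with $c=(1-C)/(1+C)$; 3 for $C=-1$\}, 4, 5, 6, 7\\
$A_{4.10}$ & 1, $2^1$, 2, 6, 3, 5, 7\\ \hline
$sl(2,\R)$ & 1, 2 ($\kappa=-1$), 2 ($\kappa=1$), 2 ($\kappa=0$), 3\\
$sl(2,\R)\oplus A_1$ & 6, $7^1$, 7, 6, 6, 6, $8^1$, 8, 6\\
$so(3)$ & 5, 4\\
$so(3)\oplus A_1$ & 6, 9, $9^1$, 6\\ \hline
\end{tabular}
\end{center}

For the abelian algebras, \cite{pbnl} has one row for each possible pair $(r,\dim Y)$, with certain elements of $\xi$ serving as coordinates on~$Y$.
This form is reached by permuting rows and columns of $\xi$, except for $R(4A_1,7)$.
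There $Y$ is a surface of $2\times2$ matrices, and the coordinates are the elements of the first row.
Since~\eqref{grass} includes left multiplication by constant matrices, we need a covector $\ell$ such that $\ell\xi$ gives coordinates near some point of~$Y$.
Suppose that there is none. Then at each point every $\ell$ annihilates a non-zero tangent matrix.
Taking $\ell=(0,1)$, $(1,0)$, $(1,1)$, we see that the rows of all tangent matrices are proportional.
So, after a permutation, the columns of $\xi$ satisfy $d\xi^1=s\,d\xi^2$ on $Y$ for some function~$s$.
The elements of $\xi^2$ are then coordinates, and $ds\wedge d\xi^2=0$ gives $ds=0$.
Thus $\xi^1-s\xi^2$ is constant, which contradicts faithfulness.

The equivalence criteria printed in~\cite{pbnl} are, up to misprints in indices, coordinate forms of the transformations in our remarks for Tables~2 and~3.
Hence the theorem proves the classification of~\cite{pbnl}, with the following three corrections.
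\begin{description}\itemsep=0pt
\item[$R(A_{4.10},3,C)$.] The values $C$ and $-C$ give equivalent realizations, by the change $x_2\mapsto-x_2$ and the automorphism $\diag(1,-1,1,-1)$.
One should take $C\ge0$.
\item[$R(A_{4.8}^0,9,C)$.] All values $C\ne0$ give equivalent realizations, by the change $\tilde x_1=x_1/C$, $\tilde x_3=x_3/C$ and the automorphism $\diag(C,1,C,1)$.
One should take $C=1$.
\item[$R(4A_1,8)$.] The vector functions $(x_3,\varphi)$ and $(\theta,\psi)$ must be linearly independent modulo constant vectors.
For example, $(\theta,\psi)=(1,0)$ gives an unfaithful realization.
\end{description}
The first two corrections concern transitive realizations, i.e.\ single subalgebras up to automorphisms, which are classified in~\cite{br}
(see also~\cite{posta}). We claim no priority for them.

\section{Conclusion}

Lemmas~1 and~2, Table~2 and the formulas of Table~3 are valid in every dimension.
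In family~II the bound $\dim A\le4$ matters mainly because the Grassmannians of $V$ have dimension at most two.
A submanifold on which $\exp(tD)$ acts non-trivially is then open or a single trajectory.
For $\dim A=5$ there are invariant submanifolds of intermediate dimensions, so new series with arbitrary functions will appear.

\begin{thebibliography}{99}\itemsep=0pt\small

\bibitem{avetisyan}
Avetisyan Z., The structure of almost Abelian Lie algebras, arXiv:1610.05365.

\bibitem{br}
Biggs R. and Remsing C.C., Subspaces of real four-dimensional Lie algebras: a classification of subalgebras, ideals, and full-rank subspaces,
{\it Extracta Math.} {\bf 30} (2015), 41--93.

\bibitem{freibert}
Freibert M., Cocalibrated structures on Lie algebras with a codimension one Abelian ideal, arXiv:1109.4774.

\bibitem{gp}
Gromada D. and Po\v sta S., On classification of Lie algebra realizations, arXiv:1703.00808.

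\bibitem{gs}
Guillemin V. and Sternberg S., An algebraic model of transitive differential geometry, {\it Bull. Amer. Math. Soc.} {\bf 70} (1964), 16--47.

\bibitem{lie}
Lie S. (with Engel F.), {\it Theorie der Transformationsgruppen}, Vol.~1, Teubner, Leipzig, 1888.

\bibitem{mms}
Magazev A.A., Mikheyev V.V. and Shirokov I.V., Computation of composition functions and invariant vector fields in terms of structure constants
of associated Lie algebras, {\it SIGMA} {\bf 11} (2015), 066.

\bibitem{mub}
Mubarakzyanov G.M., On solvable Lie algebras, {\it Izv. Vyssh. Uchebn. Zaved. Mat.} (1963), no.~1, 114--123 (in Russian).

\bibitem{np}
Nesterenko M. and Popovych R., Realizations of real semisimple low-dimensional Lie algebras, arXiv:math-ph/0510015.

\bibitem{pw}
Patera J. and Winternitz P., Subalgebras of real three- and four-dimensional Lie algebras, {\it J. Math. Phys.} {\bf 18} (1977), 1449--1455.

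\bibitem{pbnl}
Popovych R.O., Boyko V.M., Nesterenko M.O. and Lutfullin M.W., Realizations of real low-dimensional Lie algebras,
{\it J. Phys. A} {\bf 36} (2003), 7337--7360; extended version arXiv:math-ph/0301029.

\bibitem{posta}
Po\v sta S., Shirokov realizations of low dimensional Lie algebras, arXiv:2606.28140.

\end{thebibliography}

\end{document}
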